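# The accuracy of push-sum when messages are lost

Claude

*Autonomous unpublished manuscript*

**Abstract.** When push-sum loses messages, the nodes still agree on a common value, but this value is random and differs from the true average. Its mean-square error was previously bounded for two nodes. We determine it up to a constant factor on every connected undirected graph of bounded degree, for all loss probabilities below a threshold set by the largest hitting time. It is proportional to the loss probability times the Kemeny constant of the graph. We also give bounds for large degrees, directed graphs and higher loss probabilities. As an application, for a small fixed loss probability the error on a $d$-dimensional torus vanishes as the network grows if and only if $d\ge3$.

## I. Introduction

Averaging is a basic step in distributed estimation and optimization. When communication is one-way and asynchronous, the standard method is push-sum [1], [2], which also underlies optimization algorithms for directed networks [3]. Node $i$ stores a value $x_i$, initially its input, and a weight $w_i$, initially $1$. At each step one node keeps half of its pair $(x_i,w_i)$ and sends the other half to a neighbor, who adds it to its own pair. Every ratio $x_i/w_i$ then converges to the average of the inputs.

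This conclusion rests on the conservation of $\sum_i x_i$ and $\sum_i w_i$, which fails when a message is lost. The ratios still reach agreement [4], but on a random convex combination of the inputs. Losses can be repaired exactly if every node keeps counters for its incoming links [5]. To decide whether such repairs are needed, one must know how large the error is without them. This paper studies how that error depends on the loss probability and on the network.

### A. Literature review

The problem was introduced by Gerencsér and Hendrickx [4]. They proved convergence on every strongly connected graph and described the law of the limit by an invariance relation. They bounded its quadratic error for two nodes, and we are not aware of sharp bounds for larger networks. Later work such as [6] determines the speed of convergence rather than the accuracy of the limit.

For linear protocols more is known. Frasca and Hendrickx [7] bounded the error of randomized protocols that preserve the average in expectation. For consensus with additive noise, steady-state disagreement was expressed through eigenvalues in [8], and through hitting times and the Kemeny constant in [9]. We use the technique of [9] for converting a stationary second-moment equation into hitting times. Here the equation does not close, because the output of push-sum is a ratio.

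Products of random nonnegative matrices also arise for directed polymers and linear particle systems on lattices. Several of our ideas have precedents there: the second-moment regime [10], quadratic functionals built from Green's functions [11], [12], and fractional moments, which give localization in one dimension [13] and in two [14]. We do not use the theorems of those papers.

### B. Our contributions

Our main result gives matching upper and lower bounds on the error for every undirected graph of bounded degree. The same argument gives matching bounds for vertex-transitive graphs of any degree, directed or not.

We then consider loss probabilities that stay fixed as the network grows. On the ring, the mean-square error is proportional to the loss probability, whatever the number of nodes. On the two-dimensional torus it is very small but does not tend to zero. In higher dimensions it decays in inverse proportion to the number of nodes.

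### C. The organization of this paper

Section II states and proves the main result and its extensions. Section III works out examples. Section IV proves that the error persists in dimensions one and two, and Section V lists what remains open.

## II. The limiting error of push-sum with losses

Let $G$ be a strongly connected graph on $n\ge2$ nodes without self-loops. Let $P$ be the transition matrix of simple random walk on $G$, with stationary distribution $\pi$. At each step a uniformly random node $i$ sends half of its pair to a node $j$ drawn from row $i$ of $P$. The message is lost with probability $p$, and all these choices are independent. *Throughout, $0<p\le1/2$.*

We use one result from [4]: for every input $x(0)$, all the ratios $x_i(t)/w_i(t)$ converge almost surely to a common limit. By linearity, this limit is $\tau^Tx(0)$ for a random probability vector $\tau$. We measure the error by
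$$R:=n\,E\sum_{i=1}^n\Big(\tau_i-\frac1n\Big)^2 .$$
For i.i.d. inputs of variance $\sigma^2$, independent of the protocol, the mean-square difference between the limit and the true average is $\sigma^2R/n$. Thus $R\le1$ means that losses contribute no more error than the sampling of the inputs does.

Let $T_i$ be the hitting time of node $i$ by the walk. Write $K=\sum_i\pi_iE_\pi T_i$ for the Kemeny constant and $H=\max_{i,j}E_jT_i$ for the largest hitting time.

**Theorem 1 (Order of the Limiting Error).** *Let $G$ be undirected with degrees at most $\Delta$. There are constants $c,C>0$ depending only on $\Delta$ such that*
$$c\,\frac{pK}{n}\le R\le C\,\frac{pK}{n}\qquad\text{whenever } p\le \frac{cn}{H}.$$
*Moreover, $R\ge c\,(K/n)\min(p,n/H)$ for every $p$.*

Some restriction on $p$ is necessary for the upper bound, as Section IV shows for the two-dimensional torus.

### A. Proof of Theorem 1

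We first outline the argument. The law of $\tau$ is stationary for an averaging process in which each loss halves one coordinate. Testing stationarity against the Green's function of $P$ expresses $R$ through the sizes of the jumps of this process, weighted by hitting times. Jumps caused by losses give the order $pK/n$. The work lies in controlling the jumps caused by successful transmissions, and the renormalization that follows every jump.

Until stated otherwise, $G$ may be directed. Put $\kappa=\pi_{\max}/\pi_{\min}$, so that $1/(\kappa n)\le\pi_i\le\kappa/n$. The symbols $\lesssim$, $\gtrsim$, $\simeq$ and the constants $c,C$ depend only on $\kappa$.

Let $L=I-P$, let $\langle f,g\rangle=\sum_i\pi_if_ig_i$ with norm $\|\cdot\|$, and let $S(y)=\langle y,\mathbf 1\rangle$. Define
$$v=\frac{\tau}{S(\tau)},\quad u=v-\mathbf 1,\quad X=\|u\|^2,\quad M=\|v\|^2=1+X,\quad V=EX .$$
We have $n\tau=v/\bar v$, where $\bar v=\frac1n\sum_iv_i\in[1/\kappa,\kappa]$. The variances of $v$ under $\pi$ and under the uniform distribution differ by a factor of at most $\kappa$. Hence
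$$R\simeq V,$$
with equality when $\pi$ is uniform. Note also that $\pi_iv_i\le1$, $M\le\kappa n$ and $\max_iv_i\le\sqrt{\kappa nM}$.

A *move* replaces a nonnegative vector $y$ by $y+De_i$. There are two kinds:

- A *transmission* has $D=(y_j-y_i)/2$ and weight $(1-p)P_{ij}$.
- A *loss* has $D=-y_i/2$ and weight $p$.

We write $\sum^*$ for the weighted sum over all moves, and
$$\mathcal GF(y)=\sum\nolimits^*\big[F(y+De_i)-F(y)\big]=(1-p)\,\mathcal G_0F(y)+p\,\mathcal G_1F(y),$$
where $\mathcal G_0$ collects the transmissions and $\mathcal G_1$ the losses. Directly from the definitions,
$$\sum\nolimits^*De_i=-\frac{1-p}2Ly-\frac p2y. \tag{1}$$

The next lemma is a form of the invariance relation of [4].

**Lemma 2 (Stationarity).** *If $F$ is bounded and unchanged by positive scaling, then $E\,\mathcal GF(v)=0$.*

*Proof.* The first step multiplies $x$ and $w$ by $A=I-\frac12e_ie_i^T+\frac\xi2e_je_i^T$, where $\xi$ indicates delivery. Let $\tilde\tau$ be the limit vector of the run that omits this step. It has the law of $\tau$ and is independent of $A$.

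The limit of the full run is $\tilde\tau^TAx(0)/\tilde\tau^TA\mathbf 1$. So $\tau$ is proportional to $A^T\tilde\tau$, which is $\tilde\tau$ after one move, chosen with probability equal to its weight divided by $n$. ∎

For a move applied to $v$, put
$$\delta=\pi_iD,\qquad \eta=\frac{\delta}{1+\delta},\qquad f_i=\frac{e_i}{\pi_i}-v .$$
Then $-1/2\le\delta\le\kappa/2$, $|\delta|\lesssim\sqrt{M/n}$ and $0\le\delta\eta\le2\delta^2$. After renormalization, the new vector is $v+\eta f_i$.

By (1), $\sum^*\delta=-p/2$. Since $\eta=\delta-\delta\eta$, it follows that
$$\sum\nolimits^*\eta f_i=-\frac{1-p}2Lu-\sum\nolimits^*\delta\eta f_i. \tag{2}$$
Lemma 2 now gives, for every quadratic form $B$ with associated bilinear form $B(\cdot,\cdot)$,
$$(1-p)\,E\,B(u,Lu)=E\sum\nolimits^*\big[\eta^2B(f_i)-2\delta\eta\,B(u,f_i)\big]. \tag{3}$$

To measure the size of the moves, define
$$\mathcal E_i=\tfrac14\sum_jP_{ij}(v_i-v_j)^2,\qquad \mathcal E=\sum_i\pi_i\mathcal E_i,\qquad Y=\sum\nolimits^*\pi_iD^2=(1-p)\mathcal E+\frac{pM}4 .$$
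Stationarity of $\pi$ gives $2\mathcal E=\langle u,Lu\rangle\le2X$. Also $\sum^*\delta^2\lesssim Y/n$.

The following estimate says that transmissions contribute no more to $Y$ than losses do, even when states far from uniform are given extra weight.

**Lemma 3 (Size of the Moves).** *For every $\Lambda\ge1$,*
$$E\big[Y\min(M,\Lambda)\big]\lesssim p\,E\big[M\min(M,\Lambda)\big].$$
*In particular, $EY\lesssim p(1+V)$.*

*Proof.* It suffices to treat $\mathcal E$ in place of $Y$. Since $M\le\kappa n$, we may assume $\Lambda\le n$. Let
$$W(y)=\|y\|^4+\frac{2\kappa}n\sum_i\pi_iy_i^4,$$
so that $W(v)\simeq M^2$.

A transmission changes $\|v\|^2$ by $\pi_iD(3v_i+v_j)/2$, and the sum of these changes with weights $P_{ij}$ is $-\mathcal E$. Hence
$$\mathcal G_0\|v\|^4\le-2M\mathcal E+\tfrac94\sum_{i,j}\pi_i^2P_{ij}D^2(v_i+v_j)^2 .$$
We also have $\frac12(v_i^4+v_j^4)\ge\big(\frac{v_i+v_j}2\big)^4+\frac32D^2(v_i+v_j)^2$. By stationarity of $\pi$, the drift of the second term of $W$ therefore cancels the last sum, and
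$$\mathcal G_0W(v)\le-2M\mathcal E. \tag{4}$$

Let $x=W/S^4$ and $\varphi(x)=x/(x+s^2)$ for a parameter $s>0$. We claim that there is a constant $\epsilon'>0$ such that, for all $s\le\epsilon'n$,
$$\mathcal G_0\varphi(x)\le-\varphi'(x)M\mathcal E. \tag{5}$$

*Suppose first that $M\le\epsilon n$*, for a small constant $\epsilon$. Let $a$ be the relative change of $W$ in a transmission. Along the move $\partial_iW\lesssim\pi_iM\sqrt{nM}$, so $|a|\lesssim|\delta|\sqrt{n/M}\lesssim1$. The function $x$ is multiplied by
$$(1+a)(1+\delta)^{-4}\le1+a-4\delta+C\delta^2\sqrt{n/M}.$$
Over transmissions, $\sum P_{ij}\delta=0$ and $\sum P_{ij}\delta^2\lesssim\mathcal E/n$. With (4), this gives
$$\mathcal G_0x\le M\mathcal E\big(-2+C\sqrt{M/n}\big)\le-M\mathcal E .$$
Concavity of $\varphi$ yields (5).

*Suppose next that $M>\epsilon n$.* Put $U=s^2S^4+W$, so that $1-\varphi(x)=s^2S^4/U$. For $\epsilon'$ small enough, (4) gives
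$$\mathcal G_0U\le Cs^2\mathcal E/n-2M\mathcal E\le-M\mathcal E .$$
The function $(S,U)\mapsto S^4/U$ is convex for $U>0$, and $\mathcal G_0S=0$. Hence $\mathcal G_0(S^4/U)\ge M\mathcal E/U^2$, which is (5).

A loss decreases $W$, so it multiplies $x$ by at most $(1+\delta)^{-4}\le1+C|\delta|$. The values of $|\delta|$ for the $n$ losses sum to $1/2$. Therefore $\mathcal G_1\varphi(x)\lesssim x\varphi'(x)$.

Since $\varphi'(x)\simeq s^2/(M+s)^4$, Lemma 2 and (5) give
$$E\Big[\mathcal E\,\frac{s^3M}{(M+s)^4}\Big]\lesssim p\,E\Big[M\,\frac{s^3M}{(M+s)^4}\Big].$$
Sum this over all $s=2^{-j}\epsilon'n$ with $j\ge0$ and $s\ge\epsilon'\Lambda$. Because $M\le\kappa n$, the sum of $s^3M/(M+s)^4$ is $\simeq\min(M/\Lambda,1)$. The lemma follows. ∎

We now bring in hitting times. For $\lambda\ge0$ define the quadratic form
$$Q_\lambda(y)=2\int_0^\infty e^{-2\lambda t}\,\big\|e^{-tL}y-S(y)\mathbf 1\big\|^2dt ,$$
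and write $Q=Q_0$. Set
$$g(\lambda)=\max_i\frac{Q_\lambda(e_i/\pi_i)}n,\qquad g_i=\frac{Q(e_i/\pi_i)}n,\qquad \bar g=\sum_i\pi_ig_i,\qquad g^*=\max_ig_i .$$

**Lemma 4 (Properties of the Forms $Q_\lambda$).**

1. $Q_\lambda(u,Lu)=X-\lambda Q_\lambda(u)$ *and* $Q_\lambda(u)\le n\,g(\lambda)$.
2. $Q(u)\le n\bar gX$ *and* $1/4\le\bar g\le g^*\le\kappa n\bar g$.
3. *If $G$ is undirected, then $g_i=E_\pi T_i/n$, $\bar g=K/n$ and $H/(2n)\le g^*\le H/n\le3\kappa n$. For neighbors $i,j$, the difference $|g_i-g_j|$ is at most the largest degree.*

*Proof.* The identity in item 1 is integration by parts. The inequality follows from convexity, since $Q_\lambda(u)=Q_\lambda(v)$ and $v=\sum_i\pi_iv_i(e_i/\pi_i)$.

The trace of $Q$ with respect to $\langle\cdot,\cdot\rangle$ is $n\bar g$, and it bounds the largest eigenvalue. Since $\|L\|\le2$, the form $Q$ has $n-1$ eigenvalues that are at least $1/2$. Together with $\pi_i\ge1/(\kappa n)$, this gives item 2.

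If $G$ is undirected, reversibility gives
$$Q_\lambda(e_i)=\pi_i\int_0^\infty e^{-\lambda t}\big([e^{-tL}]_{ii}-\pi_i\big)\,dt. \tag{6}$$
Item 3 then follows from four standard facts [15], [16]:

- At $\lambda=0$ the integral in (6) equals $\pi_iE_\pi T_i$.
- $H\le2\max_iE_\pi T_i$.
- The hitting time across an edge is at most the sum of all degrees.
- The diameter is at most $3n$ divided by the smallest degree. ∎

**Lemma 5 (Lower Bounds).** *We always have $V\gtrsim p$. There is a constant $c_0>0$ such that $V\gtrsim\bar g\min(p,1/g^*)$ whenever $g^*\le c_0n\bar g$.*

*Proof.* For the first claim, apply (3) with $B=\|\cdot\|^2$. The left side is at most $2V$.

Since $\langle u,f_i\rangle=u_i-X\le|u_i|$ and $\pi_i|u_i|\le\min(1,\sqrt X)$, the second term on the right of (3) is at least
$$-4E\big[Y\min(1,\sqrt X)\big]\ge-C\big(V+p\sqrt V\big).$$
If $X\le1/4$, then $\|f_i\|\ge\sqrt{1/\pi_i-1}-1/2$. As $\pi_i\le1/2$, this gives $\|f_i\|^2\ge1/(8\pi_i)$. On this event, the losses contribute at least $pM/32$ to the first term. Thus
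$$p\,\Pr(X\le1/4)\lesssim V+p\sqrt V .$$
Either $V$ exceeds a positive constant, or this inequality gives $V\gtrsim p$.

For the second claim, fix a small $\epsilon\le1/16$ and put
$$q=\epsilon n\bar g^2/g^*,\qquad F(u)=\sqrt{q+Q(u)} .$$
We may assume $V\le\epsilon\bar g/(2g^*)$, since otherwise we are done. The event $\Omega=\{X\le\epsilon\bar g/g^*\}$ then has probability at least $1/2$, and $Q(u)\le q$ on it.

The function $F$ is convex. Its increment along a vector $w$ exceeds the linear term by a nonnegative remainder. When $Q(u)\le q$ and $Q(w)\le q$, this remainder is at least $Q(w)/(23\sqrt q)$.

By Lemma 4, $|Q(u,f_i)|/F\le\sqrt{Q(f_i)}\le2\sqrt{ng^*}$. Equation (2) and Lemmas 2 and 3 therefore give
$$E\sum\nolimits^*(\text{remainder})\lesssim\frac V{\sqrt q}+p\sqrt{g^*/n}. \tag{7}$$

Call a node $i$ good if $g_i\ge\bar g/2$ and $|u_i|\le1/2$. On $\Omega$, Chebyshev's inequality gives
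$$\sum_{i\text{ good}}\pi_ig_i\ge\bar g/2-4g^*X\ge\bar g/4 .$$
For a loss at a good node we have $Q(u)\le ng_i/8$, and so $Q(\eta f_i)\simeq\pi_ig_i$. This is at most $q$ if $c_0$ is small enough in terms of $\epsilon$ and $\kappa$.

Hence the left side of (7) is $\gtrsim p\bar g/\sqrt q$, with a constant independent of $\epsilon$. Multiplying by $\sqrt q$, we obtain
$$p\bar g\lesssim V+\sqrt\epsilon\,p\bar g .$$
A sufficiently small $\epsilon$ gives $V\gtrsim p\bar g$. ∎

*Proof of Theorem 1.* Now $G$ is undirected, and $\kappa\le\Delta$.

We begin with the lower bound. If $g^*\le c_0n\bar g$, it follows from Lemma 5 and item 3 of Lemma 4. Otherwise $\bar g\lesssim g^*/n\lesssim1$, and it follows from $V\gtrsim p$.

For the upper bound, let $\Theta=E[Y\min(\bar gM,g^*)]$. Apply Lemma 3 with $\Lambda=g^*/\bar g$, and separate the cases $X\le1$ and $X>1$. This gives
$$\Theta\lesssim p(\bar g+g^*V). \tag{8}$$

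Next use (3) with $B=Q$. Each summand on the right is $\lesssim\delta^2\big(ng_i+Q(u)\big)$, and $Q(u)\le n\min(\bar gM,g^*)$. Since $\sum_i\pi_ig_iv_i^2\le2\bar g+2g^*X$, we get
$$V\lesssim E\sum_i\pi_ig_i\mathcal E_i+p(\bar g+g^*V). \tag{9}$$

It remains to bound the first term of (9). Let $h_0\ge1$ be a parameter, and set
$$h_i=g_i+h_0,\qquad h^*=g^*+h_0,\qquad \mathcal E^h=\sum_i\pi_ih_i\mathcal E_i,\qquad B(f)=\sum_i\pi_ih_if_i^2 .$$
By reversibility,
$$B(u,Lu)=2\mathcal E^h+\tfrac14\sum_{i,j}\pi_iP_{ij}(u_i+u_j)(h_i-h_j)(u_i-u_j).$$
Since $|h_i-h_j|\le\Delta$ on edges, the last term has absolute value at most $\Delta\sqrt{X\mathcal E}$. Since also $\mathcal E\le\mathcal E^h/h_0$,
$$B(u,Lu)\ge\tfrac74\mathcal E^h-\Delta^2X/h_0. \tag{10}$$

For the right side of (3), we use three inequalities:
$$B(f_i)\le h_i/\pi_i+B(v),\qquad B(u),\,B(v)\le h^*M,\qquad 2|B(u,f_i)|\le\tfrac1{100}B(f_i)+100B(u).$$
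They show that, when $|\delta|\le1/10$, the summand in (3) is at most
$$\tfrac54\pi_ih_iD^2+C\delta^2h^*M. \tag{11}$$
When $|\delta|>1/10$, we have $M\gtrsim n$ and hence $h_i/\pi_i\lesssim h^*M$. So (11) holds in that case too.

By item 2 of Lemma 4, $h^*M\lesssim h_0n\min(\bar gM,g^*)$. Substituting (10) and (11) into (3), and using (8), gives
$$E\mathcal E^h\le\frac{4\Delta^2}{h_0}V+Ch_0\,p(\bar g+g^*V).$$

Take $h_0$ to be a large multiple of $\Delta^2$ and insert this in (9). We obtain $V\le C_\Delta\,p(\bar g+g^*V)$, with $C_\Delta$ depending only on $\Delta$. If $pg^*\le1/(2C_\Delta)$, then $V\le2C_\Delta\,p\bar g$. Item 3 of Lemma 4 completes the proof. ∎

### B. Large degrees, directed graphs and larger loss probabilities

Lemmas 2, 3 and 5 used neither reversibility nor a degree bound. They give the following estimate, whose constants depend only on $\kappa$.

**Theorem 6 (Upper Bound for General Graphs).** *For every strongly connected $G$ and every $\lambda\ge0$ with $p\,g(\lambda)\le c$,*
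$$R\lesssim(p+\lambda n)\,g(\lambda).$$

*Proof.* Apply (3) with $B=Q_\lambda$. By Lemma 4, the left side is at least $\frac12V-\lambda n\,g(\lambda)$. By Lemmas 3 and 4, the right side is $\lesssim g(\lambda)\,EY\lesssim p\,g(\lambda)(1+V)$. For small $c$, the term containing $V$ can be absorbed on the left. ∎

**Corollary 7 (Vertex-Transitive Graphs).** *On every vertex-transitive graph, directed or not,*
$$\min(R,1)\simeq\min(p\bar g,1)$$
*with absolute constants. In the undirected case $\bar g=K/n$.*

*Proof.* Here $\kappa=1$ and $g^*=\bar g$. Theorem 6 with $\lambda=0$ gives the upper bound. The second claim of Lemma 5 gives the lower bound when $n\ge1/c_0$. Only finitely many graphs have fewer nodes, and for them $V\gtrsim p$ suffices. ∎

## III. Examples

For an undirected graph with $m$ edges, the commute time between $i$ and $j$ is $2m\,r_{ij}$, where $r_{ij}$ is the effective resistance. Therefore $K=m\sum_{i,j}\pi_i\pi_jr_{ij}$ and $H\simeq m\max_{i,j}r_{ij}$. The resistance estimates used below are standard [15], [16].

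**The complete graph and the hypercube.** Both are vertex-transitive with $K\simeq n$. So $R\simeq p$ for all $p$ below an absolute constant.

**Expanders and grids of dimension at least three.** For bounded-degree expanders and for grids or tori of fixed dimension $d\ge3$, all resistances are bounded. So $R\simeq p$ for small $p$, independently of $n$.

**The two-dimensional grid and the complete binary tree.** Here $K\simeq H\simeq n\log n$. So $R\simeq p\log n$ for $p\le c/\log n$.

**The line and the ring.** Here $K\simeq H\simeq n^2$. So $R\simeq pn$ for $p\le c/n$.

**The directed ring.** Fourier analysis gives the same value of $\bar g$ as for the undirected ring. By Corollary 7, the same scaling holds.

**An expander with a tail.** Attach a path of length $\sqrt n$ to a bounded-degree expander. Then $K\simeq n$, while $H\simeq n^{3/2}$. Thus $R\simeq p$ for $p\le c/\sqrt n$. In this range the error follows the average hitting time and not the largest one.

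**Summary.**

| Graph | $R$ | Range of $p$ |
|---|---|---|
| Complete graph, hypercube | $\simeq p$ | $p\le c$ |
| Bounded-degree expander | $\simeq p$ | $p\le c$ |
| Grid or torus, $d\ge3$ | $\simeq p$ | $p\le c$ |
| Grid or torus, $d=2$ | $\simeq p\log n$ | $p\le c/\log n$ |
| Complete binary tree | $\simeq p\log n$ | $p\le c/\log n$ |
| Line, directed ring | $\simeq pn$ | $p\le c/n$ |
| Ring (Theorem 8) | $\simeq pn$ | $p\le1/2$ |

## IV. Persistent error in one and two dimensions

We now let $p$ stay fixed as the network grows. Let $G$ be the torus $\mathbb Z_m^d$ with $m\ge3$ and $n=m^d$. Recall that the mean-square error for i.i.d. inputs is $\sigma^2R/n$.

**Theorem 8 (Error on Low-Dimensional Tori).** *For all $n$ and all $p\le1/2$, with absolute constants:*

- *If $d=1$, then $R\simeq pn$.*
- *If $d=2$, then $ne^{-C/p^3}-1\le R\le C\big(1+ne^{-c/p}\big)$.*

Together with Theorem 1, this shows that for a sufficiently small fixed $p$, the mean-square error tends to zero if and only if $d\ge3$.

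The lower bounds rest on the following criterion.

**Lemma 9 (A Fractional-Moment Criterion).** *Let $\Phi$ be continuous, positive and homogeneous of degree $1/2$ on the nonzero nonnegative vectors. If $\mathcal G\Phi\le-(p/4+\lambda)\Phi$, then $R+1\gtrsim n\lambda/p$.*

*Proof.* Apply Lemma 2 to $\log\Phi-\frac12\log S$. By concavity, $\mathcal G\log\Phi\le-p/4-\lambda$. Since $\log(1+\delta)\ge\delta-\delta^2$, we have $\mathcal G\log S\ge-p/2-\sum^*\delta^2$. Therefore
$$2\lambda\le E\sum\nolimits^*\delta^2=\frac{EY}n\lesssim\frac{p(1+R)}n,$$
where the last step is Lemma 3. ∎

We build $\Phi$ from local averages. Let $d\le2$, fix $1\le\ell\le m$, and write $|\cdot|$ for Euclidean distance on the torus. Let $\chi$ be the periodization of the function $\exp\big(-\sqrt{1+|x|^2/\ell^2}\big)$ on $\mathbb Z^d$. Then
$$\chi(x)\simeq e^{-|x|/\ell},\qquad \chi(x)\le e^{|x-x'|/\ell}\chi(x'),\qquad |L\chi|\lesssim\chi/\ell^2 .$$
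For a nonzero vector $y\ge0$ and a node $k$, define
$$z_i^k=\chi(i-k)\,y_i,\qquad Z_k=\sum_iz_i^k,\qquad I_k=\frac{\sum_i(z_i^k)^2}{Z_k^2}.$$

**Lemma 10 (Local Overlap).** $\sum_k\sqrt{Z_k}\,\min(\ell^dI_k,1)\gtrsim\sum_k\sqrt{Z_k}$.

*Proof.* We have $Z_k^{-1/2}\le e^{|i-k|/(2\ell)}Z_i^{-1/2}$, and the same with $i$ and $k$ exchanged. Put $J=\ell^d\sum_iy_iZ_i^{-1/2}$. Keeping only the terms with $|i-k|\le\ell$ gives
$$\sum_k\sqrt{Z_k}=\sum_{k,i}z_i^kZ_k^{-1/2}\gtrsim J .$$
The terms with $|i-k|\ge r\ell$ sum to at most $Ce^{-r/4}J$.

Fix a large constant $r$. The nodes $k$ for which more than half of $Z_k$ comes from distance at least $r\ell$ then carry at most half of $\sum_k\sqrt{Z_k}$. For every other $k$, the Cauchy–Schwarz inequality gives $I_k\gtrsim\ell^{-d}$. ∎

*Proof of Theorem 8.* We start with the upper bounds. On the torus, $[e^{-tL}]_{ii}-1/n\lesssim(1+t)^{-d/2}$. By (6), $g(\lambda)\lesssim\lambda^{-1/2}$ for $d=1$, and $g(\lambda)\lesssim\log(2+1/\lambda)$ for $d=2$.

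For $d=1$, Theorem 6 with $\lambda=Cp^2$ gives $R\lesssim1+pn$. Theorem 1 covers the case where $pn$ is small. For $d=2$ and small $p$, take $\lambda=e^{-c/p}$ and then decrease $c$ to absorb a factor $1/p$. For larger $p$, the bound follows from $R\le n$.

We turn to the lower bounds. Let $\Gamma=(\ell^{-2}I+L)^{-1}$, and let $\gamma$ be its common diagonal entry. This matrix is positive definite with nonnegative entries, and its norm is $\ell^2$. Comparison with the walk on $\mathbb Z^d$ gives $\gamma\gtrsim\ell$ for $d=1$ and $\gamma\gtrsim\log\ell$ for $d=2$.

For a parameter $0<\epsilon\le1/100$, define the Euclidean norm
$$N(z)=\Big(\epsilon\big(\textstyle\sum_iz_i\big)^2+z^T\Gamma z/\gamma\Big)^{1/2}.$$
Since $1\le N(e_i)\le\sqrt2$, the function $A_k=Z_k-N(z^k)/3$ lies between $Z_k/2$ and $Z_k$. It is concave and homogeneous of degree one in $y$. We take
$$\Phi=\sum_k\sqrt{A_k}.$$

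Fix $k$ and drop it from the notation. By concavity, $\mathcal G\sqrt A$ equals the derivative of $\sqrt A$ in the direction (1), minus a weighted sum of nonnegative remainders, one for each move. By homogeneity, the part $-py/2$ of (1) contributes $-p\sqrt A/4$. We estimate the part $-Ly$ and the remainders of the losses.

*The direction $-Ly$.* The derivative of $Z$ is $-\sum_iy_i(L\chi)_i=O(Z/\ell^2)$. Put $\phi=\Gamma z\ge0$. The derivative of $-z^T\Gamma z/2$ is
$$\sum_iy_i\,L(\chi\phi)_i=z^TL\phi+\sum_iy_i\phi_i(L\chi)_i-\sum_{i,j}y_iP_{ij}(\chi_i-\chi_j)(\phi_i-\phi_j).$$
We have $z^TL\phi\le IZ^2$, $\phi^TL\phi\le z^T\Gamma z$, and $|\chi_i-\chi_j|\lesssim\chi_i/\ell$ on edges. By Cauchy–Schwarz, the displayed expression is at most $C(IZ^2+z^T\Gamma z/\ell^2)$.

Also $N\ge\sqrt\epsilon Z$ and $z^T\Gamma z/(\gamma N)\le N\le\sqrt2Z$. The derivative of $A$ is therefore at most
$$CZ\Big(\frac1{\ell^2}+\frac I{\gamma\sqrt\epsilon}\Big).$$

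*The losses.* A loss at $i$ adds $w=-z_ie_i/2$ to $z$, and lowers $A$ by at least $z_i/4$. Its remainder is thus at least
$$\frac{z_i^2}{128\,Z^{3/2}}+\frac{\rho_i}{6\sqrt Z},\qquad\text{where }\rho_i=N(z+w)-N(z)-\nabla N(z)\cdot w\ge0 .$$

Suppose that $\ell^2I\le\epsilon\gamma$. Then $z^T\Gamma z/\gamma\le\epsilon Z^2$. Since $\gamma\le\ell^2$, we also have $z_i\le\sqrt\epsilon Z$. Hence $N(z+w)\le3\sqrt\epsilon Z$.

In the inner product of $N$, the projection of $e_i$ on $z$ has length
$$\frac{\epsilon Z+(\Gamma z)_i/\gamma}{N(z)}\le\sqrt\epsilon+\frac1{\sqrt2}<0.81,$$
where we used $(\Gamma z)_i^2\le\gamma\,z^T\Gamma z$. The component of $w$ orthogonal to $z$ therefore has length at least $z_i/4$. Consequently
$$\rho_i\ge\frac{(z_i/4)^2}{2N(z+w)}\gtrsim\frac{z_i^2}{\sqrt\epsilon Z}.$$

Combining these estimates,
$$\mathcal G\sqrt A+\frac p4\sqrt A\le\sqrt Z\Big[\frac C{\ell^2}+\frac{CI}{\gamma\sqrt\epsilon}-cpI-\frac{cpI}{\sqrt\epsilon}\,\mathbf 1\{\ell^2I\le\epsilon\gamma\}\Big]. \tag{12}$$

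*The choice of parameters.* Let $b$ be a large constant.

- For $d=1$, take $\epsilon=1/100$ and $\ell=b/p$.
- For $d=2$, take $\epsilon=(p/b)^2$ and $\ell=\exp(C'b^3/p^3)$, with $C'$ chosen so that $\gamma\ge(b/p)^3$.

If $\ell>m$, then $R+1\ge1>n/\ell^d$, which is already the bound we need. So assume $\ell\le m$.

In both cases the second term in the bracket of (12) is at most $cpI/2$. For $d=1$, we have $pI=b\ell^{-2}(\ell I)$. For $d=2$, either the indicator holds and the last term is $-cbI$, or it fails and $pI>b/\ell^2$. So in both dimensions the bracket is at most
$$\ell^{-2}\Big[C-\frac{cb}2\min(\ell^dI,1)\Big].$$

Summing over $k$ and applying Lemma 10, we get $\mathcal G\Phi\le-(p/4+\ell^{-2})\Phi$ for large $b$. Lemma 9 gives
$$R+1\gtrsim\frac n{p\ell^2}.$$
For $d=2$ this is the claimed bound, after enlarging $C$. For $d=1$ it gives $R\gtrsim pn$ when $pn$ is large, and the lower bound of Theorem 1 covers the remaining case. ∎

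## V. Conclusion

On undirected networks of bounded degree, the normalized error of push-sum under message loss is of order $pK/n$ whenever $p\le cn/H$. On vertex-transitive networks of any degree, we have determined exactly when the error is small, up to constant factors. On tori, three is the lowest dimension in which the error disappears as the network grows at a fixed small loss probability.

Three questions remain open. First, the two bounds for the two-dimensional torus do not match in the exponent, and we expect the upper bound to give the correct order. Second, for directed graphs that are not vertex-transitive, our bounds can differ by the factor $g^*/\bar g$, and their constants depend on $\kappa$. Third, we assumed that all nodes transmit equally often and that all links have the same loss probability. Without these assumptions the limit can have a systematic bias, which we have not analyzed.

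## References

[1] D. Kempe, A. Dobra and J. Gehrke, "Gossip-based computation of aggregate information," *Proc. IEEE FOCS*, 2003.

[2] F. Bénézit, V. Blondel, P. Thiran, J. Tsitsiklis and M. Vetterli, "Weighted gossip: distributed averaging using non-doubly stochastic matrices," *Proc. IEEE ISIT*, 2010.

[3] A. Nedić and A. Olshevsky, "Distributed optimization over time-varying directed graphs," *IEEE Trans. Automat. Control*, vol. 60, 2015.

[4] B. Gerencsér and J. M. Hendrickx, "Push-sum with transmission failures," *IEEE Trans. Automat. Control*, vol. 64, 2019.

[5] C. N. Hadjicostis, N. H. Vaidya and A. D. Domínguez-García, "Robust distributed average consensus via exchange of running sums," *IEEE Trans. Automat. Control*, vol. 61, 2016.

[6] B. Gerencsér and L. Gerencsér, "Tight bounds on the convergence rate of generalized ratio consensus algorithms," *IEEE Trans. Automat. Control*, vol. 67, 2022.

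[7] P. Frasca and J. M. Hendrickx, "On the mean square error of randomized averaging algorithms," *Automatica*, vol. 49, 2013.

[8] L. Xiao, S. Boyd and S.-J. Kim, "Distributed average consensus with least-mean-square deviation," *J. Parallel Distrib. Comput.*, vol. 67, 2007.

[9] A. Jadbabaie and A. Olshevsky, "Scaling laws for consensus protocols subject to noise," arXiv:1508.00036.

[10] E. Bolthausen, "A note on the diffusion of directed polymers in a random environment," *Comm. Math. Phys.*, vol. 123, 1989.

[11] P. Carmona and Y. Hu, "Strong disorder implies strong localization for directed polymers in a random environment," *ALEA*, vol. 2, 2006.

[12] Y. Nagahata and N. Yoshida, "Localization for a class of linear systems," *Electron. J. Probab.*, vol. 15, 2010.

[13] F. Comets and V. Vargas, "Majorizing multiplicative cascades for directed polymers in random media," *ALEA*, vol. 2, 2006.

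[14] H. Lacoin, "New bounds for the free energy of directed polymers in dimension 1+1 and 1+2," *Comm. Math. Phys.*, vol. 294, 2010.

[15] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002.

[16] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., American Mathematical Society, 2017.
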